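\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{{\mathcal L}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
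\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the scaling theorem\\[1mm]
for critical affine processes}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Barczy, D\"oring, Li and Pap on diffusion limits of rescaled affine processes in $\RR_+\times\RR^d$.
A single estimate for the Riccati equations yields both finite-dimensional convergence and tightness, without generators, cores or martingale problems.
As an application, we recover their limit theorems for least squares estimators in a critical two-factor model, with no moment assumptions on the initial value.
\end{abstract}

\section{Introduction}

Affine processes are popular in finance because their characteristic functions can be found by solving ordinary differential equations.
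A standard example is the two-factor model
\begin{equation}\label{model}
 \begin{cases}
  \dd Y_t=(a-bY_t)\,\dd t+\sqrt{Y_t}\,\dd W_t,\\
  \dd X_t=(m-\theta X_t)\,\dd t+\sqrt{Y_t}\,\dd B_t,
 \end{cases}\qquad t\geq0,
\end{equation}
driven by independent Wiener processes $W$ and $B$, with $a>0$ and $b,m,\theta\in\RR$.
Barczy, D\"oring, Li and Pap \cite[Theorem 2.9]{BDLP} proved that nearly critical affine processes with jumps converge, after rescaling, to an affine diffusion.
They also determined the limit laws of least squares estimators of $\theta$ and $m$ in \eqref{model} when $b=\theta=0$.
Later work on estimation in such models includes Barczy et al.\ \cite{BDLP2} (the subcritical case), Bolyog and Pap \cite{BolPap} (continuous observations) and Ben Alaya et al.\ \cite{BDF} (higher dimensions).

The proof of the scaling theorem in \cite{BDLP} has three parts.
The generators are shown to converge on $C_c^\infty$, uniformly over the state space.
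The fact that $C_c^\infty$ is a core for the limit is taken from Duffie et al.\ \cite{DFS}.
The conclusion then comes from an approximation theorem for Markov processes, Ethier and Kurtz \cite[Corollary 4.8.7]{EK}, which rests on the theory of martingale problems.
Other general tools for such limits have been developed since, by Caballero et al.\ \cite{CPU} (stability of multiparameter time changes) and by Gradinaru and Haugomat \cite{GH} (local martingale problems).

Our proof needs none of the three parts, and works directly with the formula for the characteristic function.
The right-hand sides of the Riccati equations converge, so Gronwall's inequality gives convergence of the finite-dimensional distributions.
They are also uniformly $O(\|u\|)$ near $u=0$, and this is enough for tightness.
Indeed, if an increment from the state $x$ is divided by $1+\|x\|$, then its characteristic function is $1+O(h)$, where $h$ is the elapsed time, \emph{uniformly in $x$}.
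Such relative increments control the increments of the image of the process under $x\mapsto x/(1+\|x\|)$.
The image is bounded, so no stopping times or moment bounds for the original processes are needed.
Besides the characteristic function formula, we quote only L\'evy's continuity theorem and a textbook tightness criterion at deterministic times.

The ingredients have precedents.
Obtaining limit theorems for branching processes with immigration from their transforms goes back at least to Kawazu and Watanabe \cite{KW}.
Stability of the Riccati equations is used in the construction of affine processes in \cite{DFS}, and Karbach \cite{Kar} combines approximation of these equations with Aldous's criterion in infinite dimensions.
Testing at frequencies of order $1/\|x\|$ is familiar from the linear growth condition for L\'evy-type processes, see K\"uhn \cite[condition (G)]{Kuh}, and compactifying the state space is a standard device.
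Our contribution is to combine them so that one estimate proves the whole theorem.

The note has two further sections and an appendix.
Section~\ref{Sec_scaling} fixes the notation and proves the scaling theorem, Theorem~\ref{Thm_main}, under exactly the hypotheses of \cite{BDLP}.
Section~\ref{Sec_stat} applies it to the estimators; there a conditional variance calculation replaces the coupling and moment estimates of \cite{BDLP}.
Appendix~\ref{App} gives a short proof that the estimators of $m$ are inconsistent.

\section{The scaling theorem}\label{Sec_scaling}

Put $E:=\RR_+\times\RR^d$ and $U:=\{z\in\CC:\operatorname{Re}z\leq0\}\times\ii\RR^d$.
Vectors are split as $\xi=(\xi_1,\xi_2)$, where $\xi_2$ has $d$ coordinates, and $e_1,\ldots,e_{1+d}$ is the standard basis.
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\ip{u}{v}:=u^\top v$, without complex conjugation.
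Thus $\operatorname{Re}\ip{u}{x}\leq0$ for $u\in U$ and $x\in E$.
The space $\DD(\RR_+,E)$ of c\`adl\`ag paths carries the Skorokhod topology, and $(\cF^Z_t)$ is the natural filtration of a process $Z$.
The arrows $\distr$ and $\stoch$ stand for convergence in law and in probability.

We use the parametrization of \cite[Definition 2.3]{BDLP}.

\begin{Def}
The parameters $(a,\alpha,b,\beta,m,\mu)$ are admissible if
\begin{enumerate}
\item[{\rm(i)}] $a$ and $\alpha$ are symmetric positive semidefinite real matrices of order $1+d$, and $a_{1,1}=0$;
\item[{\rm(ii)}] $b\in E$, and $\beta$ is a real matrix of order $1+d$ with $\beta_{1,j}=0$ for $j\geq2$;
\item[{\rm(iii)}] $m$ and $\mu$ are Borel measures on $E\setminus\{0\}$ with
\[
 \int\bigl(\xi_1+\|\xi_2\|\wedge\|\xi_2\|^2\bigr)\,m(\dd\xi)
 +\int\|\xi\|\wedge\|\xi\|^2\,\mu(\dd\xi)<\infty .
\]
\end{enumerate}
Their Riccati functions are defined for $u\in U$ by
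\begin{align*}
 F(u)&:=\ip{au}{u}+\ip{b}{u}
   +\int\bigl(\ee^{\ip{u}{\xi}}-1-\ip{u_2}{\xi_2}\bigr)\,m(\dd\xi),\\
 R(u)&:=\beta^\top u+\Bigl(\ip{\alpha u}{u}
   +\int\bigl(\ee^{\ip{u}{\xi}}-1-\ip{u}{\xi}\bigr)\,\mu(\dd\xi)\Bigr)e_1 .
\end{align*}
\end{Def}

An affine process with these parameters is a c\`adl\`ag $E$-valued Markov process $Z$ such that
\begin{equation}\label{affine}
 \EE\bigl(\ee^{\ip{u}{Z(t+h)}}\bigm|\cF^Z_t\bigr)
 =\ee^{\phi(h,u)+\ip{\psi(h,u)}{Z(t)}},\qquad t,h\geq0,\quad u\in U,
\end{equation}
where $\psi(\cdot,u)$ is continuous and $U$-valued, and
\begin{equation}\label{riccati}
 \psi(h,u)=u+\int_0^hR(\psi(s,u))\,\dd s,\qquad
 \phi(h,u)=\int_0^hF(\psi(s,u))\,\dd s .
\end{equation}
By Duffie et al.\ \cite[Theorem 2.7 and Section 9]{DFS}, such a process exists for every initial law, and it is the process that \cite{BDLP} specifies through its generator.
(The jump integrals are compensated differently in \cite{DFS}, which only changes $b$ and $\beta$.)

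We recall the following criterion, which is valid for arbitrary processes.

\begin{Thm}{\rm(Ethier and Kurtz \cite[Theorems 3.7.8 and 3.8.6]{EK})}\label{Thm_crit}
Let $V_n$ and $V$ be c\`adl\`ag processes in a compact set $K\subset\RR^{1+d}$, and let the finite-dimensional distributions of $V_n$ converge to those of $V$.
If, for some constant $c$,
\[
 \EE\bigl(\|V_n(t+h)-V_n(t)\|^2\bigm|\cF_t^{V_n}\bigr)\leq ch
 \qquad\text{for all $n$ and all $t,h\geq0$,}
\]
then $V_n\distr V$ in $\DD(\RR_+,K)$.
\end{Thm}

The next lemma puts this criterion in a form suited to \eqref{affine}.

\begin{Lem}\label{Lem_rel}
Let $Z_n$ and $Z$ be c\`adl\`ag processes in $E$, and let the finite-dimensional distributions of $Z_n$ converge to those of $Z$.
Suppose that, for some constant $c$,
\begin{equation}\label{relative}
 \bigl|\EE\bigl(\ee^{\ii\ip{v}{\Delta}}\bigm|\cF_t^{Z_n}\bigr)-1\bigr|\leq ch,
 \qquad\text{where}\quad
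 \Delta:=\frac{Z_n(t+h)-Z_n(t)}{1+\|Z_n(t)\|},
\end{equation}
for all $n$, all $t,h\geq0$ and all $v\in\RR^{1+d}$ with $\|v\|\leq1$.
Then $Z_n\distr Z$ in $\DD(\RR_+,E)$.
\end{Lem}

\noindent{\bf Proof.}
The map $p(x):=x/(1+\|x\|)$ sends $E$ into the closed unit ball $K$, and
\[
 p(y)-p(x)=\frac{y-x+(\|x\|-\|y\|)\,p(y)}{1+\|x\|}.
\]
Together with the elementary bound $1\wedge z^2\leq7(1-z^{-1}\sin z)$ for real $z$, this gives
\[
 \|p(Z_n(t+h))-p(Z_n(t))\|^2\leq4\bigl(1\wedge\|\Delta\|^2\bigr)
 \leq28\sum_{j=1}^{1+d}\int_0^1\bigl(1-\cos\ip{se_j}{\Delta}\bigr)\,\dd s .
\]
By \eqref{relative}, the right-hand side has conditional expectation at most $28(1+d)ch$.
Hence $p(Z_n)\distr p(Z)$ by Theorem~\ref{Thm_crit}.

A path $z\in\DD(\RR_+,E)$ is bounded on bounded intervals, and $p^{-1}(w)=w/(1-\|w\|)$ is uniformly continuous on $\{\|w\|\leq\rho\}$ for each $\rho<1$.
So, for paths in $\DD(\RR_+,E)$, Skorokhod convergence $p(z_n)\to p(z)$ implies $z_n\to z$, with the same time changes.
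The continuous mapping theorem finishes the proof.
\proofend

\begin{Thm}{\rm(Barczy et al.\ \cite[Theorem 2.9]{BDLP})}\label{Thm_main}
For $\theta>0$, let $Z^{(\theta)}$ be an affine process in $E$ with admissible parameters
$(a^{(\theta)},\alpha^{(\theta)},b^{(\theta)},\beta^{(\theta)},m,\mu)$, where
\begin{equation}\label{moments}
 \int\|\xi\|\,m(\dd\xi)<\infty,\qquad\int\|\xi\|^2\,\mu(\dd\xi)<\infty .
\end{equation}
Assume that, as $\theta\to\infty$,
\[
 \theta^{-1}a^{(\theta)}\to a,\qquad\alpha^{(\theta)}\to\alpha,\qquad
 b^{(\theta)}\to b,\qquad\theta\beta^{(\theta)}\to\beta .
\]
Let $Z$ be an affine process with parameters $(a,\widetilde\alpha,\widetilde b,\beta,0,0)$, where
\[
 \widetilde\alpha:=\alpha+\frac12\int\xi\xi^\top\mu(\dd\xi),\qquad
 \widetilde b:=b+e_1\int\xi_1\,m(\dd\xi),
\]
and put $Z_\theta(t):=\theta^{-1}Z^{(\theta)}(\theta t)$.
If $Z_\theta(0)\distr Z(0)$, then $Z_\theta\distr Z$ in $\DD(\RR_+,E)$ as $\theta\to\infty$.
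\end{Thm}

\begin{Rem}
The matrices may be degenerate, and the initial values need not have any moments.
When the last $d$ coordinates vanish identically, one obtains the diffusion approximation of continuous state branching processes with immigration.
\proofend
\end{Rem}

\noindent{\bf Proof of Theorem \ref{Thm_main}.}
Let $F,R,\phi,\psi$ belong to $Z$, so that
\[
 F(u)=\ip{au}{u}+\ip{\widetilde b}{u},\qquad
 R(u)=\beta^\top u+\ip{\widetilde\alpha u}{u}e_1
\]
are polynomials vanishing at $0$.
Mark the corresponding functions of $Z^{(\theta)}$ with a superscript $(\theta)$.
By substitution, $Z_\theta$ satisfies \eqref{affine} and \eqref{riccati} with
\begin{align*}
 \phi_\theta(h,u)&:=\phi^{(\theta)}(\theta h,u/\theta),&
 \psi_\theta(h,u)&:=\theta\psi^{(\theta)}(\theta h,u/\theta),\\
 F_\theta(u)&:=\theta F^{(\theta)}(u/\theta),&
 R_\theta(u)&:=\theta^2R^{(\theta)}(u/\theta).
\end{align*}

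\smallskip\noindent{\em Step 1: the estimate.}
For each $r>0$ there are numbers $\varepsilon_\theta(r)$, tending to $0$ as $\theta\to\infty$, such that
\begin{equation}\label{key}
 |F_\theta(u)-F(u)|+\|R_\theta(u)-R(u)\|\leq\varepsilon_\theta(r)\|u\|,
 \qquad u\in U,\quad\|u\|\leq r .
\end{equation}
Indeed, with $g_k(z):=\ee^z-\sum_{j=0}^kz^j/j!$,
\begin{align*}
 F_\theta(u)-F(u)&=\ip{(\theta^{-1}a^{(\theta)}-a)u}{u}+\ip{b^{(\theta)}-b}{u}
   +\int\theta g_1(\ip{u}{\xi}/\theta)\,m(\dd\xi),\\
 R_\theta(u)-R(u)&=(\theta\beta^{(\theta)}-\beta)^\top u
   +\Bigl(\ip{(\alpha^{(\theta)}-\alpha)u}{u}
   +\int\theta^2g_2(\ip{u}{\xi}/\theta)\,\mu(\dd\xi)\Bigr)e_1 .
\end{align*}
Only the integrals need attention.
For $\operatorname{Re}z\leq0$ we have $|g_0(z)|\leq2\wedge|z|$ and $g_k(z)=z\int_0^1g_{k-1}(sz)\,\dd s$, whence $|g_k(z)|\leq|z|^k(2\wedge|z|)$.
The two integrands are therefore bounded in modulus by
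\[
 \|u\|\,r^{k-1}\|\xi\|^k\bigl(2\wedge(r\|\xi\|/\theta)\bigr),\qquad k=1,2,
\]
respectively, and \eqref{key} follows from \eqref{moments} by dominated convergence.

\smallskip\noindent{\em Step 2: finite-dimensional distributions.}
Fix $h\geq0$ and $u\in U$.
Put $r:=1+\max_{s\leq h}\|\psi(s,u)\|$, and let $L$ be a Lipschitz constant of $R$ on the ball of radius $r$.
For $s\leq h$, up to the first time at which $\|\psi_\theta(\cdot,u)\|$ reaches $r$, Gronwall's inequality with \eqref{riccati} and \eqref{key} gives
\[
 \|\psi_\theta(s,u)-\psi(s,u)\|\leq hr\varepsilon_\theta(r)\,\ee^{Lh}.
\]
For large $\theta$ this is less than $1$, so the level $r$ is not reached on $[0,h]$.
Thus $\psi_\theta(\cdot,u)\to\psi(\cdot,u)$ uniformly on $[0,h]$, and then $\phi_\theta(h,u)\to\phi(h,u)$ by \eqref{riccati} and \eqref{key}.

We show by induction on $k$ that $(Z_\theta(t_j))_{j=0}^k\distr(Z(t_j))_{j=0}^k$ for $0=t_0<\dots<t_k$.
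The case $k=0$ is assumed.
For $u_0,\ldots,u_k\in\ii\RR^{1+d}$ and $h:=t_k-t_{k-1}$, formula \eqref{affine} gives
\[
 \EE\ee^{\sum_{j\leq k}\ip{u_j}{Z_\theta(t_j)}}
 =\ee^{\phi_\theta(h,u_k)}
  \EE\ee^{\sum_{j<k}\ip{u_j}{Z_\theta(t_j)}+\ip{\psi_\theta(h,u_k)}{Z_\theta(t_{k-1})}} .
\]
The last integrand is a bounded continuous function on $U\times E^k$, evaluated at
$(\psi_\theta(h,u_k),Z_\theta(t_0),\ldots,Z_\theta(t_{k-1}))$, and this vector converges in law.
So the right-hand side tends to the same expression for $Z$, and L\'evy's continuity theorem completes the induction.

\smallskip\noindent{\em Step 3: relative increments.}
By \eqref{key}, there is $C>0$ such that, for all large $\theta$,
\[
 |F_\theta(u)|+\|R_\theta(u)\|\leq C\|u\|,\qquad u\in U,\quad\|u\|\leq2 .
\]
Let $\|u\|\leq1$ and $s\leq h\leq1/(2C)$.
Until $\|\psi_\theta(\cdot,u)\|$ reaches $2$, Gronwall's inequality gives
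$\|\psi_\theta(s,u)\|\leq\ee^{1/2}\|u\|$.
So this level is not reached on $[0,h]$, and by \eqref{riccati},
\begin{equation}\label{small}
 |\phi_\theta(h,u)|+\|\psi_\theta(h,u)-u\|\leq2Ch\|u\| .
\end{equation}
Now condition on the past up to time $t$, write $x:=Z_\theta(t)$, and take $u:=\ii v/(1+\|x\|)$ with $v$ real and $\|v\|\leq1$.
By \eqref{affine}, the relative increment $\Delta$ of $Z_\theta$ satisfies
\[
 \EE\bigl(\ee^{\ii\ip{v}{\Delta}}\bigm|\cF_t^{Z_\theta}\bigr)=\ee^w,
 \qquad w:=\phi_\theta(h,u)+\ip{\psi_\theta(h,u)-u}{x}.
\]
In particular $\operatorname{Re}w\leq0$, so \eqref{small} yields
\[
 |\ee^w-1|\leq|w|\leq2Ch\|u\|(1+\|x\|)\leq2Ch .
\]
This proves \eqref{relative} with $c=4C$, the case $h>1/(2C)$ being trivial.
Lemma~\ref{Lem_rel}, applied along any sequence $\theta_n\to\infty$, gives the theorem.
\proofend

\section{Least squares estimators in the critical two-factor model}\label{Sec_stat}

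From now on $a,b,m,\theta$ are the real parameters of \eqref{model}.
Throughout we assume
\[
 \textbf{Condition (A): }\quad a>0,\quad b=\theta=0,\quad Y_0\geq0,\quad
 (Y_0,X_0)\text{ is independent of }(W,B).
\]
In \cite{BDLP} it is assumed in addition that $\EE Y_0<\infty$ and $\EE X_0^2<\infty$.

\subsection{Preparations}

Equation \eqref{model} has a pathwise unique strong solution in $\RR_+\times\RR$, and this solution is affine with parameters $(0,\frac12\mathrm{Id},(a,m)^\top,0,0,0)$; see Dawson and Li \cite[Theorem 6.2]{DL}.
The first equation has a unique strong solution by itself \cite[Example IV.8.2]{IW}.
Hence $Y$ is measurable with respect to $\cG:=\sigma(Y_0,X_0,W)$, which is independent of $B$.
Given $\cG$, the process $X$ therefore has independent increments, and $X_t-X_s$ is normal with mean $m(t-s)$ and variance $\int_s^tY_u\,\dd u$.

Let $(\cY,\cX)$ be the solution started at $(0,0)$.
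All the estimators are functions of the four statistics on the left below, whose limits will be the variables on the right:
\begin{align*}
 S_n&:=\frac1{n^2}\sum_{i=1}^nX_{i-1},& S&:=\int_0^1\cX_t\,\dd t,\\
 T_n&:=\frac1{n^3}\sum_{i=1}^nX_{i-1}^2,& T&:=\int_0^1\cX_t^2\,\dd t,\\
 D_n&:=\frac1n(X_n-X_0),& D&:=\cX_1,\\
 I_n&:=\frac1{n^2}\sum_{i=1}^nX_{i-1}(X_i-X_{i-1}),& I&:=\int_0^1\cX_t\,\dd\cX_t .
\end{align*}

\begin{Pro}\label{Pro_stat}
Under Condition (A), almost surely $T>S^2$ and $T_n>S_n^2$ for all $n\geq2$.
Moreover, $(S_n,T_n,D_n,I_n)\distr(S,T,D,I)$ as $n\to\infty$.
\end{Pro}

\noindent{\bf Proof.}
On the event $\{\int_0^1Y_t\,\dd t=0\}$, both $Y$ and $\int_0^\cdot\sqrt{Y}\,\dd W$ vanish on $[0,1]$ almost surely, and \eqref{model} gives $a=0$.
So this event is null.
Conditional normality then gives $X_1\ne X_0$ almost surely, and likewise $\cX_1\neq\cX_0$.
The first assertion follows from the equality case of the Cauchy--Schwarz inequality and the continuity of $\cX$.

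Put $(Y^n_t,X^n_t):=n^{-1}(Y_{nt},X_{nt})$.
By Theorem~\ref{Thm_main}, $(Y^n,X^n)\distr(\cY,\cX)$.
All paths are continuous, so this also holds for the uniform topology on $[0,1]$.
Riemann sums along a uniformly convergent sequence of continuous functions converge to the integral of the limit.
Hence, by Skorokhod's representation theorem,
\begin{equation}\label{joint}
 \Bigl(S_n,T_n,X^n_0,X^n_1,\int_0^1Y^n_t\,\dd t\Bigr)
 \distr\Bigl(S,T,0,D,\int_0^1\cY_t\,\dd t\Bigr).
\end{equation}
Also, the sequence $M_n:=\max_{t\leq1}Y_t^n$ is tight.
As in \cite{BDLP}, summation by parts and It\^o's formula give
\begin{equation}\label{parts}
 2I_n=(X^n_1)^2-(X^n_0)^2-Q_n,\qquad 2I=D^2-\int_0^1\cY_t\,\dd t,
\end{equation}
where $Q_n:=\sum_{i=1}^n(X^n_{i/n}-X^n_{(i-1)/n})^2$.
Given $\cG$, the increments in this sum are independent and normal, with mean $m/n$ and variances $v_i:=\int_{(i-1)/n}^{i/n}Y^n_t\,\dd t\leq M_n/n$.
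Thus
\begin{align*}
 \EE(Q_n\,|\,\cG)&=\frac{m^2}n+\int_0^1Y^n_t\,\dd t,\\
 \Var(Q_n\,|\,\cG)&=\sum_{i=1}^n\Bigl(2v_i^2+\frac{4m^2v_i}{n^2}\Bigr)
 \leq\frac{2M_n^2}n+\frac{4m^2M_n}{n^2}\stoch0 .
\end{align*}
By the conditional Chebyshev inequality and bounded convergence, $Q_n-\int_0^1Y^n_t\,\dd t\stoch0$.
Now \eqref{joint}, \eqref{parts} and Slutsky's lemma give the second assertion.
\proofend

\subsection{Least squares estimators of $\theta$ and of $(\theta,m)$}

Consider the sum of squares
\begin{equation}\label{contrast}
 \sum_{i=1}^n(X_i-X_{i-1}-m'+\theta'X_{i-1})^2 .
\end{equation}
Let $\widetilde\theta_n$ minimize it over $\theta'\in\RR$ when $m'=m$ is known, and let $(\widehat\theta_n,\widehat m_n)$ minimize it over $(\theta',m')\in\RR^2$.
The following result contains \cite[Theorems 3.5 and 3.8]{BDLP}.

\begin{Thm}\label{Thm_LSE}
Under Condition (A), these estimators almost surely exist and are unique for all $n\geq2$, and
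\begin{equation}\label{limit}
 \bigl(n\widetilde\theta_n,\;n\widehat\theta_n,\;\widehat m_n\bigr)\distr
 \Bigl(\frac{mS-I}{T},\;\frac{SD-I}{T-S^2},\;\frac{TD-SI}{T-S^2}\Bigr)
 \qquad\text{as $n\to\infty$.}
\end{equation}
\end{Thm}

\noindent{\bf Proof.}
Since $T_n>S_n^2$, the quadratic function \eqref{contrast} is strictly convex.
Its normal equations give
\[
 n\widetilde\theta_n=\frac{mS_n-I_n}{T_n},\qquad
 n\widehat\theta_n=\frac{S_nD_n-I_n}{T_n-S_n^2},\qquad
 \widehat m_n=\frac{T_nD_n-S_nI_n}{T_n-S_n^2}.
\]
Apply Proposition~\ref{Pro_stat} and the continuous mapping theorem.
\proofend

\subsection{The conditional least squares estimator}

Put $q(z):=\int_0^1\ee^{-zs}\,\dd s$.
Under parameters $(\theta',m')$, the mean of $X_1$ from the starting point $(y,x)$ is $\ee^{-\theta'}x+m'q(\theta')$.
Accordingly, the conditional least squares estimator $(\theta_n^*,m_n^*)$ is defined as the minimizer over $\RR^2$ of
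\begin{equation}\label{ccontrast}
 \sum_{i=1}^n\bigl(X_i-\ee^{-\theta'}X_{i-1}-m'q(\theta')\bigr)^2 .
\end{equation}
We give it an arbitrary fixed value if there is no minimizer.

\begin{Thm}\label{Thm_CLSE}
Under Condition (A), the function \eqref{ccontrast} has a unique minimizer with probability tending to $1$, and
\[
 (n\theta_n^*,\;m_n^*)\distr\Bigl(\frac{SD-I}{T-S^2},\;\frac{TD-SI}{T-S^2}\Bigr)
 \qquad\text{as $n\to\infty$.}
\]
\end{Thm}

\noindent{\bf Proof.}
The function \eqref{ccontrast} is \eqref{contrast} composed with the map
\[
 (\theta',m')\mapsto q(\theta')\,(\theta',m')=\bigl(1-\ee^{-\theta'},\,m'q(\theta')\bigr),
\]
which is a bijection from $\RR^2$ onto the open set $(-\infty,1)\times\RR$.
By strict convexity of \eqref{contrast}, for $n\geq2$ a minimizer exists exactly when $\widehat\theta_n<1$.
It is then unique, and
\[
 \theta_n^*=-\log(1-\widehat\theta_n),\qquad
 (n\theta_n^*,m_n^*)=(n\widehat\theta_n,\widehat m_n)/q(\theta_n^*).
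\]
Theorem~\ref{Thm_LSE} implies $\widehat\theta_n\stoch0$.
Hence $\PP(\widehat\theta_n<1)\to1$ and $q(\theta_n^*)\stoch1$, and Slutsky's lemma applies.
\proofend

\begin{Rem}
These are the limit laws of \cite[Theorem 3.11]{BDLP}.
Existence is stated there without the qualification ``with probability tending to $1$'', but the qualification is needed.
For example, $1-\widehat\theta_2=(X_2-X_1)/(X_1-X_0)$.
Given $\cG$, the denominator is a nondegenerate normal variable independent of the numerator, so $\PP(\widehat\theta_2\geq1)>0$.
\proofend
\end{Rem}

\appendix

\bigskip
\noindent{\bf\Large Appendix}

\section{Inconsistency of the estimators of $m$}\label{App}

In \cite[Appendix B]{BDLP} a moment calculation shows that the last coordinate of the limit in \eqref{limit} is not almost surely equal to $m$.
We show that it has no atoms at all.
In particular, neither $\widehat m_n$ nor $m_n^*$ converges in probability to a constant.

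Condition on $\cY$ and put $V_t:=\int_0^t\cY_s\,\dd s$; recall that $V_1>0$.
Under the conditional law we may write $\cX_t=mt+\widetilde B(V_t)$ with a standard Wiener process $\widetilde B$, and $I=(D^2-V_1)/2$ by \eqref{parts}.
Choose a linear combination $k(s)$ of $\sin(\pi s/V_1)$ and $\sin(2\pi s/V_1)$ such that
\[
 \int_0^1k(V_t)\,\dd t=0,\qquad\int_0^{V_1}k'(s)^2\,\dd s=1 .
\]
The standard normal variable $G:=\int_0^{V_1}k'\,\dd\widetilde B$ has covariance $k(s)$ with $\widetilde B(s)$, so it is independent of the process $\widetilde B-Gk$ on $[0,V_1]$.
Fix that process as well.
Since $k(V_1)=0$ and $\int_0^1k(V_t)\,\dd t=0$, the variables $D$, $I$ and $S$ do not depend on $G$.
On the other hand, $T$ is a quadratic polynomial in $G$ with leading coefficient $\int_0^1k(V_t)^2\,\dd t>0$.

For a given $c\in\RR$, the equation $(TD-SI)/(T-S^2)=c$ reads
\[
 (D-c)T=SI-cS^2 .
\]
Almost surely $D\ne c$, and then this equation holds for at most two values of $G$.
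It therefore has probability zero.

\begin{thebibliography}{99}

\bibitem{BDLP}
{\sc Barczy, M., D\"oring, L., Li, Z.} and {\sc Pap, G.} (2013).
On parameter estimation for critical affine processes.
{\em Electron. J. Stat.} {\bf 7} 647--696.
Statement numbers refer to arXiv:1210.1866.

\bibitem{BDLP2}
{\sc Barczy, M., D\"oring, L., Li, Z.} and {\sc Pap, G.} (2013).
Parameter estimation for a subcritical affine two factor model.
arXiv:1302.3451.

\bibitem{BDF}
{\sc Ben Alaya, M., Dahbi, H.} and {\sc Fathallah, H.} (2024).
On conditional least squares estimation for the AD$(1,n)$ model.
arXiv:2406.07653.

\bibitem{BolPap}
{\sc Bolyog, B.} and {\sc Pap, G.} (2017).
On conditional least squares estimation for affine diffusions based on continuous time observations.
arXiv:1703.02376.

\bibitem{CPU}
{\sc Caballero, M. E., P\'erez Garmendia, J. L.} and {\sc Uribe Bravo, G.} (2015).
Affine processes on $\RR_+^m\times\RR^n$ and multiparameter time changes.
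arXiv:1501.03122.

\bibitem{DL}
{\sc Dawson, D. A.} and {\sc Li, Z.} (2006).
Skew convolution semigroups and affine Markov processes.
{\em Ann. Probab.} {\bf 34} 1103--1142.

\bibitem{DFS}
{\sc Duffie, D., Filipovi\'c, D.} and {\sc Schachermayer, W.} (2003).
Affine processes and applications in finance.
{\em Ann. Appl. Probab.} {\bf 13} 984--1053.

\bibitem{EK}
{\sc Ethier, S. N.} and {\sc Kurtz, T. G.} (1986).
{\em Markov Processes: Characterization and Convergence.}
Wiley, New York.

\bibitem{GH}
{\sc Gradinaru, M.} and {\sc Haugomat, T.} (2017).
L\'evy-type processes: convergence and discrete schemes.
arXiv:1707.02889.

\bibitem{IW}
{\sc Ikeda, N.} and {\sc Watanabe, S.} (1981).
{\em Stochastic Differential Equations and Diffusion Processes.}
North-Holland, Amsterdam.

\bibitem{Kar}
{\sc Karbach, S.} (2023).
Finite-rank approximation of affine processes on positive Hilbert--Schmidt operators.
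arXiv:2301.06992.

\bibitem{KW}
{\sc Kawazu, K.} and {\sc Watanabe, S.} (1971).
Branching processes with immigration and related limit theorems.
{\em Theory Probab. Appl.} {\bf 16} 36--54.

\bibitem{Kuh}
{\sc K\"uhn, F.} (2017).
On martingale problems and Feller processes.
arXiv:1706.04132.

\end{thebibliography}

\end{document}
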